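# A short proof of the rotating spirals theorem for segregated reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salort, Terracini, Verzini and Zilio characterized the boundary data for which $K\ge3$ segregated densities in a disc form a rotating spiral. We give a short, self-contained proof of their theorem, including existence, uniqueness, non-existence and the expansion at the origin. It rests on Wirtinger's inequality, a product of sines, a count of nodal domains and one explicit barrier.

## 1. Introduction

### The theorem

Let $B\subset\mathbb C$ be the open unit disc and $B^*=\overline B\setminus\{0\}$. Fix $K\ge3$, numbers $a_{ij}>0$, $\omega\in\mathbb R$ and $\mu<\pi^2$. Put
$$
\mathcal L=-\Delta+\omega\,\mathbf x^\perp\!\cdot\nabla-\mu,\qquad
\alpha=\frac1{2\pi}\ln\prod_{j=1}^K\frac{a_{j,j+1}}{a_{j+1,j}},\qquad
\gamma=\frac K2+\frac{2\alpha^2}{K}.
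$$
The indices of $a_{ij},\varphi_j,s_j,u_j$ are read modulo $K$.

Let $\varphi_1,\dots,\varphi_K\ge0$ be Lipschitz functions on $\partial B$. Their positivity sets are disjoint nonempty arcs, labelled counterclockwise, whose closures cover $\partial B$. We write the $j$-th arc as $\{e^{ix}:x\in I_j\}$, where $I_j=(x_{j-1},x_j)$ and $x_{j+K}=x_j+2\pi$ for $j\in\mathbb Z$.

For $s\in(0,\infty)^K$, let $\mathcal S(s)$ be the set of $U=(u_1,\dots,u_K)\in H^1(B)^K$ with traces $s_i\varphi_i$ such that, weakly in $B$,
$$
u_i\ge0,\qquad u_iu_j=0\ \ (i\ne j),\qquad \mathcal Lu_i\le0,\qquad \mathcal L\widehat u_i\ge0,
\qquad\text{where }\ \widehat u_i=u_i-\sum_{j\ne i}\frac{a_{ij}}{a_{ji}}u_j .
$$
The *multiplicity* of a point of $\overline B$ is the number of supports $\operatorname{supp}u_i$ containing it. The point is *singular* if its multiplicity is at least three.

**Theorem** ([1, Theorem 1.1]). *There is $\bar s\in(0,\infty)^K$, independent of $\mu$ and $\omega$, with the following properties.*

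1. *If $s=t\bar s$ with $t>0$, then $\mathcal S(s)$ contains exactly one element whose only singular point is the origin. Its free boundary consists of $K$ arcs, analytic in $B\setminus\{0\}$, joining the points $e^{ix_j}$ to the origin. A linear combination $\mathcal U$ of its components satisfies*
$$
\mathcal U=A\,r^\gamma\cos\Big(\frac K2\vartheta-\alpha\ln r\Big)+O(r^{\gamma+1})\quad\text{as }r\to0,
\qquad 0<A_0\le A(\mathbf x)\le A_1. \tag{1}
$$
2. *For every other $s$, no element of $\mathcal S(s)$ has the origin as its only singular point.*

In (1), $r=|\mathbf x|$, and $\vartheta$ is a branch of the polar angle on the disc slit along one of the arcs. The angle is measured from a suitable direction. This normalization is implicit in [1], and is needed because rotating the data rotates the solution.

### Previous work and what is new

Terracini, Verzini and Zilio [2] found the spiral asymptotics for $\mu=\omega=0$. The theorem above is due to Salort, Terracini, Verzini and Zilio [1], who state it with remainder $o(r^\gamma)$. I know of no other proof. The later papers [3, 4] on rotating waves treat different problems.

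The contribution of this note is a simpler proof. The comparison below refers to the arXiv version of [1].

| Step | In [1] | Here |
|---|---|---|
| Fourier modes | Non-selfadjoint spectral theory, the Babuška–Lax–Milgram theorem, bounds on Bessel zeros | A termwise bound on a power series and one energy identity |
| The vector $\bar s$ | Two integrated Vandermonde determinants | One test function |
| Nodal domains | Eleven lemmas, Steiner symmetrization, the universal chord theorem | Wirtinger's inequality on horizontal segments, and a count that also gives the vanishing order |
| Converse | Refers to [2] for the lifting | Proved in full, by monodromy and a barrier |
| Odd $K$ | Left as a modification | Covered by the same argument |

The converse requires showing that the lift of an arbitrary solution has no growing Fourier modes. For $\mu=\omega=0$ this is done in [2, Section 3]. Section 4 below gives a short direct argument for all the parameters in the theorem.

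Several ideas are retained from earlier work. The passage to the half-plane and the use of a dominant Fourier mode come from [2]. The Bessel series, the energy identity in §2.2, and the ideas behind Steps 1 and 2 of Section 3 come from [1]. The test function in Lemma 2 is the classical one for the Sturm–Hurwitz theorem; see [5, Part II, Problem 141].

No result of [1] or [2] is used. Besides the Jordan curve theorem, the monodromy principle and Frobenius' method for ODEs, we use these textbook facts:

- Weak solutions of $\mathcal Lh=0$ are analytic, and continuous up to a smooth boundary portion on which their trace is Lipschitz. Their positive and negative parts are subsolutions.
- For any open set $\Omega$, a function in $C(\overline\Omega)\cap H^1(\Omega)$ that vanishes on $\partial\Omega$ belongs to $H^1_0(\Omega)$.
- A point in the plane has zero $H^1$-capacity.

## 2. The linear problem in the half-plane

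Let $\mathbb H=\mathbb R\times[0,\infty)$. The map $T(x,y)=e^{-y+ix}$ is a conformal covering of $B^*$ by $\mathbb H$, and it turns $\mathcal Lu=0$ into
$$
Lv:=-\Delta v+e^{-2y}(\omega v_x-\mu v)=0.
$$
We identify $I_j$ with $I_j\times\{0\}$ and write $E+2\pi$ for the horizontal translate of a set $E$. A *nodal domain* of $v\in C(\mathbb H)$ is a component of $\{v\ne0\}$ in the closed half-plane $\mathbb H$.

### 2.1 A maximum principle

Wirtinger's inequality states that $\int|g'|^2\ge(\pi/l)^2\int|g|^2$ for $g\in H^1_0(0,l)$. Taking $l=1$ and $f(y)=e^{y/2}g(e^{-y})$ gives, first for test functions and then by density,
$$
\int_0^\infty\Big(|f'|^2+\tfrac14|f|^2\Big)\ge\pi^2\int_0^\infty e^{-2y}|f|^2,\qquad f\in H^1_0(0,\infty). \tag{2}
$$

**Lemma 1.** *Let $\Omega\subset\{y>0\}$ be a nonempty open set containing no horizontal segment longer than $2\pi$. There is no $f\in C(\overline\Omega)\cap H^1(\Omega)$ such that $f>0$ and $Lf\le0$ in $\Omega$, and $f=0$ on $\partial\Omega$.*

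*Proof.* Such an $f$ lies in $H^1_0(\Omega)$, so $\int e^{-2y}ff_x=0$. Wirtinger's inequality on horizontal segments gives $\int f_x^2\ge\frac14\int f^2$. Testing $Lf\le0$ with $f$ and using (2), we get
$$
\mu\int e^{-2y}f^2\ge\int|\nabla f|^2\ge\int\Big(f_y^2+\tfrac14f^2\Big)\ge\pi^2\int e^{-2y}f^2 .
$$
This contradicts $\mu<\pi^2$. ∎

### 2.2 The modes

Let $\Lambda=\frac K2+\mathbb Z$. Frequencies $k$ always belong to $\Lambda$, and we write $\nu=k-i\alpha$. The function $e^{\alpha x+ikx}W(y)$ solves $Lv=0$ exactly when
$$
W''=\big(\nu^2+(i\omega\nu-\mu)e^{-2y}\big)W. \tag{3}
$$
For $k>0$, termwise differentiation shows that one solution is $W=e^{-\nu y}F_k(e^{-2y})$, where
$$
F_k(z)=\sum_{m\ge0}\frac{(z/4)^m}{m!}\prod_{j=1}^m\frac{i\omega\nu-\mu}{\nu+j}.
$$
Each factor of the product has modulus at most $|\omega|+|\mu|$ and tends to $i\omega$ as $k\to\infty$. Hence $F_k$ and $F_k'$ are bounded on $[0,1]$ uniformly in $k$, and $F_k(1)\to e^{i\omega/4}\neq0$.

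Moreover, $F_k(1)\ne0$ for every $k>0$. Otherwise $W\in H^1_0(0,\infty)$. Multiplying (3) by $\bar\nu\overline W$, integrating and taking real parts would give
$$
k\int_0^\infty\Big(|W'|^2+|\nu|^2|W|^2-\mu e^{-2y}|W|^2\Big)=0,
$$
which contradicts (2) because $|\nu|\ge\frac12$.

Thus the solutions $X_k=e^{-\nu y}F_k(e^{-2y})/F_k(1)$ satisfy
$$
X_k(0)=1,\qquad |X_k|+k^{-1}|X_k'|\le Ce^{-ky}, \tag{4}
$$
with $C$ independent of $k>0$.

### 2.3 The vector $\bar s$

Define $c_j$, $j\in\mathbb Z$, by
$$
c_1=1,\qquad c_{j+1}=-\frac{a_{j,j+1}}{a_{j+1,j}}\,c_j .
$$
Then $c_{j+K}=\sigma c_j$, where $\sigma=(-1)^Ke^{2\pi\alpha}$. For $s\in\mathbb R^K$ put
$$
g_s(x)=e^{-\alpha x}c_js_j\varphi_j(e^{ix})\quad(x\in\overline{I_j}),\qquad
\phi_k(s)=\frac1{2\pi}\int_{x_0}^{x_K}g_s(x)e^{-ikx}\,dx .
$$
The function $g_s$ is Lipschitz and $g_s(x+2\pi)=(-1)^Kg_s(x)$. Hence $g_s=\sum_{k\in\Lambda}\phi_ke^{ikx}$, with $\sum k^2|\phi_k|^2<\infty$ and so $\sum|\phi_k|<\infty$. When $K$ is odd, coefficients of index $0$ are understood to be zero.

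**Lemma 2.** *The solutions $s\in\mathbb R^K$ of*
$$
\phi_k(s)=0\qquad\text{for all }|k|<K/2 \tag{5}
$$
*form a line spanned by a vector $\bar s\in(0,\infty)^K$.*

*Proof.* Since $\phi_{-k}=\overline{\phi_k}$, (5) consists of $K-1$ real linear equations, so it has a nonzero solution. It suffices to show that the entries of every nonzero solution are all positive or all negative. Indeed, a space of dimension at least two contains a nonzero vector with a zero entry.

Suppose that a solution $s\neq0$ fails to have this property. Choose signs $\varepsilon_j=\pm1$, indexed modulo $K$ and not all equal, with $\varepsilon_js_j\ge0$. Put
$$
J=\{1\le j\le K:\varepsilon_j=\varepsilon_{j+1}\},\qquad P(x)=\prod_{j\in J}\sin\frac{x-x_j}{2}.
$$
The number $K-|J|$ is even and positive. So $P$ is a combination of the $e^{ikx}$ with $k\in\Lambda$ and $|k|<K/2$, and (5) gives $\int_{x_0}^{x_K}Pg_s=0$.

On $(x_0,x_K)$, however, $P$ changes sign at the same points as the step function equal to $\varepsilon_jc_j$ on $I_j$. Thus $Pg_s$ has one sign and is not identically zero, a contradiction. ∎

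The equations (5) do not involve $\mu$ or $\omega$, so neither does $\bar s$.

### 2.4 The series solution

For $s\in(0,\infty)^K$ define
$$
w_s=2\operatorname{Re}\sum_{k>0}\phi_k(s)X_k(y)e^{ikx},\qquad v_s=e^{\alpha x}w_s .
$$
By (4) and Parseval's identity, the series converges uniformly on $\mathbb H$ and in $H^1$ on bounded sets. So $v_s$ is continuous, solves $Lv_s=0$, is analytic for $y>0$, and satisfies $v_s(x+2\pi,y)=\sigma v_s(x,y)$. If $\phi_0=0$, then $w_s(\cdot,0)=g_s$.

Since $g_s$ is not constant, there is a least $n>0$ in $\Lambda$ with $\phi_n\ne0$. By (4) and $F_n(z)=1+O(z)$, there are $M>0$ and $\beta\in\mathbb R$ such that, with $\psi=nx+\alpha y+\beta$,
$$
e^{ny}w_s=M\cos\psi+O(e^{-y}),\qquad e^{ny}\partial_xw_s=-nM\sin\psi+O(e^{-y}) \tag{6}
$$
as $y\to\infty$, uniformly in $x$. Fix $Y$ large and consider the rays $\rho_j=\{\psi=j\pi,\ y\ge Y\}$, which satisfy $\rho_{j+2n}=\rho_j+2\pi$. From (6) we obtain:

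**(R)** On $\rho_j$ the function $v_s$ has sign $(-1)^j$. It has exactly one zero on each horizontal segment joining $\rho_j$ to $\rho_{j+1}$. In particular, every nodal domain that meets $\{y\ge Y\}$ contains some $\rho_j$.

A *strip* will mean a set $\{|\psi|\le\mathrm{const}\}\subset\mathbb H$. For $y\ge1$, (4) gives $|v_s|+|\nabla v_s|\le Ce^{\alpha x-ny}$, and
$$
e^{\alpha x-ny}=e^{\alpha(\psi-\beta)/n}\,e^{-(n+\alpha^2/n)y}. \tag{7}
$$
Hence $v_s$ is bounded and of class $H^1$ on every strip.

## 3. Existence and asymptotics

Let $s=t\bar s$ with $t>0$, and write $v=v_s$. By (5), $n\ge K/2$ and $v(x,0)=c_js_j\varphi_j(e^{ix})$ on $\overline{I_j}$.

Since $\int_0^{4\pi}w_s(x,y)\,dx=0$, the function $v$ has a zero on every horizontal line. Its zero set is $2\pi$-periodic, so no nodal domain contains a horizontal segment longer than $2\pi$. Lemma 1, applied to $|v|$, shows that a nodal domain lying in a strip must meet $\{y=0\}$. That is:

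**(B)** Every nodal domain lying in a strip contains some interval $I_m$.

Let $S_j$ be the nodal domain containing $\rho_j$, so that $S_{j+2n}=S_j+2\pi$.

**Step 1: the $S_j$ are distinct.** Suppose $S_i=S_j$ with $i<j$. Then some simple curve in $S_i\cap\{y>0\}$ comes from infinity along $\rho_i$ and returns along $\rho_j$. It bounds a region that lies in a strip, avoids $\{y=0\}$ and contains the tail of $\rho_{i+1}$. The domain $S_{i+1}$ carries the opposite sign, so it is trapped in this region. This contradicts (B).

**Step 2: each $S_j$ lies in a strip.** Choose a half-line $\ell=\{\psi=q\}\subset\mathbb H$ with $\cos q\ne0$ and with $v\ne0$ at its endpoint. By (6) and analyticity, $v$ has finitely many zeros on $\ell$, so $\ell$ meets finitely many nodal domains. By Step 1 the domains $S_j+2\pi d$, $d\in\mathbb Z$, are distinct. Hence $S_j$ meets only finitely many of the half-lines $\ell-2\pi d$. Being connected, it lies between two of them.

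**Step 3: counting.** By (B), each $S_j$ contains an interval $I_{m(j)}$, and we may arrange that $m(j+2n)=m(j)+K$. By Step 1, $m$ is injective, so it induces an injection $\mathbb Z/2n\mathbb Z\to\mathbb Z/K\mathbb Z$. Since $2n\ge K$, we conclude that
$$
n=K/2
$$
and that $m$ is bijective.

Join $I_{m(j)}$ to infinity by a simple curve $\kappa_j\subset S_j$ that enters $\{y>0\}$ at once, stays there, and ends along $\rho_j$. Choose these curves with $\kappa_{j+K}=\kappa_j+2\pi$. They are disjoint, so $m$ is increasing and hence a shift. Renumber the $S_j$ and $\kappa_j$ so that $I_j\subset S_j$.

The curves cut $\mathbb H$ into regions $R_j$, where $R_j$ lies between $\kappa_j$ and $\kappa_{j+1}$ and is contained in a strip. A nodal domain other than the $S_j$ would lie in one region and contain no $I_m$. By (B), there is none. Also, $S_j$ lies between $\kappa_{j-1}$ and $\kappa_{j+1}$. Therefore **the only nodal domains meeting $R_j$ are $S_j$ and $S_{j+1}$.**

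**Step 4: back to the disc.** The map $T$ is injective on $S_1\cup\dots\cup S_K$. Define
$$
u_j\circ T=v/c_j\ \text{ on }S_j,\qquad u_j=0\ \text{ outside }T(S_j). \tag{8}
$$
This definition is unchanged under $j\mapsto j+K$. The $u_j$ are nonnegative, bounded, segregated and continuous on $B^*$, with boundary values $s_j\varphi_j$. They belong to $H^1(B)$ by Step 2 and the conformal invariance of the Dirichlet integral. Each support contains the origin.

By Step 3, near any point of $B^*$ all densities vanish except possibly two consecutive ones, $u_j$ and $u_{j+1}$. So the origin is the only singular point. Near a point of $B\setminus\{0\}$, the function
$$
h=u_j-\frac{a_{j,j+1}}{a_{j+1,j}}u_{j+1}=(v/c_j)\circ T^{-1}
$$
solves $\mathcal Lh=0$. The densities $u_j,u_{j+1}$ are positive multiples of $h^+,h^-$, so they are subsolutions. The functions $\widehat u_j,\widehat u_{j+1}$ are multiples of $h$. Every other $\widehat u_i$ is a combination of $u_j,u_{j+1}$ with negative coefficients, so it is a supersolution.

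Thus the required inequalities hold in $B\setminus\{0\}$. They extend to $B$ because a point has zero capacity. Hence $U\in\mathcal S(s)$.

**Step 5: the free boundary.** Suppose $v$ and $\nabla v$ vanish at a point of $R_j\cap\{y>0\}$. The lowest Taylor term of $v$ there is a harmonic polynomial of degree at least two. So four short segments issue from the point and lie, in cyclic order, in $S_j,S_{j+1},S_j,S_{j+1}$. Joining the first to the third inside $S_j$ gives a Jordan curve that disconnects $S_{j+1}$, which is impossible.

The zero set in $R_j\cap\{y>0\}$ is therefore an analytic one-dimensional manifold. Its ends can tend only to $(x_j,0)$ or to infinity, and by (R) exactly one end tends to infinity. A loop, possibly through $(x_j,0)$, would enclose a bounded nodal domain, and there is none. So this zero set is a single arc from $(x_j,0)$ to infinity. Its image under $T$ joins $e^{ix_j}$ to the origin.

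**Step 6: the expansion.** Put $\mathcal U=\sum_{j=1}^Kc_ju_j$. The set $\overline{S_1}\cup\dots\cup\overline{S_K}$ projects onto $B^*$. On it, $\mathcal U\circ T=v$ and $\psi$ is bounded. With $r=e^{-y}$ and $\vartheta=x+2\beta/K$, we have $\psi=\frac K2\vartheta-\alpha\ln r$. Since $n+\alpha^2/n=\gamma$, formulas (6) and (7) give (1) with
$$
A=Me^{2\alpha(\psi-\beta)/K},
$$
which lies between two positive constants.

## 4. Uniqueness and non-existence

Let $s\in(0,\infty)^K$, and let $U\in\mathcal S(s)$ have no singular point in $B^*$. We show that $s$ is a multiple of $\bar s$ and that $U$ is given by (8).

**Step 1: lifting.** Every point of $B^*$ has a convex relatively open neighbourhood in which all densities vanish except possibly a pair $u_i,u_j$, with $i\neq j$. There
$$
h=a_{ji}u_i-a_{ij}u_j
$$
equals both $a_{ji}\widehat u_i$ and $-a_{ij}\widehat u_j$, so $\mathcal Lh=0$. Thus $h$ is analytic inside $B$ and continuous up to $\partial B$. It follows that $U$ is continuous on $B^*$ and, by analytic continuation, vanishes on no nonempty open set.

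Where two such neighbourhoods overlap, either their pairs coincide or only one density is present. In both cases their functions $h$ agree up to a unique nonzero constant factor. Since $\mathbb H$ is simply connected, the monodromy principle gives a function $v$ on $\mathbb H$ that is locally a nonzero constant multiple of $h\circ T$. It is unique up to a constant factor, and $Lv=0$. On each nodal domain, $v=c\,u_i\circ T$ for a fixed constant $c$ and a fixed index $i$.

At $e^{ix_j}$ the pair must be $\{j,j+1\}$. Following the boundary, we can therefore normalize $v$ so that $v=c_j\,u_j\circ T$ on $I_j$ for every $j$. By uniqueness, $v(x+2\pi,y)$ is a multiple of $v(x,y)$, and the boundary values show that the factor is $\sigma$. So $w=e^{-\alpha x}v$ satisfies
$$
w(x+2\pi,y)=(-1)^Kw(x,y),\qquad w(\cdot,0)=g_s .
$$

**Step 2: every loop in $B^*$ of winding number $d\ne0$ meets each set $Z_j=\operatorname{supp}u_j\cap\operatorname{supp}u_{j+1}$.** Continuing $h$ along the loop multiplies it by $\sigma^d$. The gluing in Step 1 uses only the stated continuity and support properties of $U$, not the equation. We may thus repeat it with the same $U$ but with $a_{j,j+1}$ doubled, and the factor becomes $(2\sigma)^d$. If the loop missed $Z_j$, it could be covered by neighbourhoods whose pair is not $\{j,j+1\}$. The factor would then be unchanged, a contradiction.

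Applying this to small circles shows that **the origin has multiplicity $K$**.

Since $U=0$ on $Z_j\cap B^*$, it also shows that **$T$ is injective on each nodal domain $S$ of $v$**. In particular, horizontal sections of $S$ have measure at most $2\pi$, and $v$ has a zero on every horizontal line. Wirtinger's inequality on horizontal segments and conformal invariance now give
$$
\int_Sv^2\le4\int_S|\nabla v|^2<\infty. \tag{9}
$$

**Step 3: $w$ grows at most exponentially.** Fix a nonnegative $\chi\in C_c^\infty(\mathbb R)$ equal to $e^{\alpha x}$ on $[-2\pi,2\pi]$, and put
$$
N=2\max\big(\chi+|\chi''|+|\omega\chi'|\big).
$$
We claim that $e^{-Ny}|w|$ is bounded.

Suppose not. This function is periodic in $x$, so for large $Y'$ its maximum over $\{0\le y\le Y'\}$ is attained at a point $(\xi,\eta)$ with $\eta\ge2$. Its $y$-derivative there is nonnegative. Hence $V(x,y)=v(x+\xi,y)/v(\xi,\eta)$ satisfies $LV=0$ and
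$$
V(0,\eta)=1,\qquad V(x,\eta)\le e^{\alpha x}\ \ (x\in\mathbb R),\qquad V_y(0,\eta)\ge N. \tag{10}
$$

Let $E$ be the component of $\{V>0,\ y\ge\eta\}$ containing $(0,\eta)$. If $(x,\eta)\in E$, then $|x|\le2\pi$. Otherwise, an arc in $E$ from $(0,\eta)$ to $(x,\eta)$ and its translate by $2\pi$ would have interlaced endpoints on the boundary of the half-plane $\{y\ge\eta\}$. The two arcs would meet, contrary to the injectivity in Step 2.

For $y\ge\eta$ define the barrier
$$
b=\tau\chi(x)+N(1-\tau),\qquad \tau=e^{\eta-y}.
$$
Then $0\le b\le N$, and $V\le b$ on $E\cap\{y=\eta\}$. Since $e^{-2y}\le e^{-4}\tau$,
$$
Lb=\tau\big(N-\chi-\chi''+\omega e^{-2y}\chi'\big)-\mu e^{-2y}b\ \ge\ \tau N\big(\tfrac12-\pi^2e^{-4}\big)>0 .
$$

Consider $f=V-b$ on the open set $\Omega=E\cap\{V>b\}\subset\{y>\eta\}$. It vanishes on $\partial\Omega$, and $0<f\le V$ and $Lf\le0$ in $\Omega$. It belongs to $H^1(\Omega)$ by (9), because $|\nabla b|\le C\tau$ and horizontal sections of $E$ have measure at most $2\pi$. Lemma 1 forces $\Omega=\emptyset$.

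So $V\le b$ on $E$, with equality at $(0,\eta)$. This gives $V_y(0,\eta)\le b_y(0,\eta)=N-1$, contradicting (10).

**Step 4: $v=v_s$.** The Fourier coefficients
$$
W_k(y)=\frac1{2\pi}\int_0^{2\pi}w(x,y)e^{-ikx}\,dx
$$
solve (3), with $W_k(0)=\phi_k(s)$ and $|W_k|\le Ce^{Ny}$. In the variable $r=e^{-y}$, equation (3) has a regular singular point at $0$ with exponents $\pm\nu$. By Frobenius' method, it has a basis of solutions asymptotic to $e^{-\nu y}$ and $e^{\nu y}$ as $y\to\infty$, or to $1$ and $y$ if $\nu=0$.

For $k>0$, the solution $W_k-\phi_kX_k$ vanishes at $0$, whereas $X_k(0)=1$. So it is either identically zero or asymptotic to a nonzero multiple of $e^{\nu y}$. The second case requires $k\le N$. If it occurs, take the largest such $k$. Since $w_s$ is bounded and $W_0=O(y)$, we get
$$
v=e^{\alpha x+ky}\big(M'\cos(kx-\alpha y+\beta')+o(1)\big)\qquad(y\to\infty),
$$
uniformly in $x$, with $M'>0$. The far part of the set $\{|kx-\alpha y+\beta'|\le1\}$ then lies in a single nodal domain, and there $v\ge c\,e^{(k+\alpha^2/k)y}$ with $c>0$. This contradicts (9).

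Hence $w=w_s+W_0(y)$. Since $w$ has a zero on every horizontal line and $w_s\to0$ uniformly, $W_0(y)\to0$ as $y\to\infty$. For $k=0$ the basis is asymptotic to $e^{\pm i\alpha y}$, or to $1$ and $y$, so only the zero solution tends to $0$. Therefore $\phi_0(s)=0$ and $v=v_s$.

**Step 5: conclusion.** By (R), at most $2n$ nodal domains meet $\{y\ge Y\}$, up to translation by multiples of $2\pi$. Each carries a single density. The origin has multiplicity $K$, so $2n\ge K$. Together with $\phi_0(s)=0$, this is condition (5). Lemma 2 gives $s=t\bar s$ with $t>0$, which proves part 2 of the theorem.

Section 3 now applies to $v=v_s$, so its nodal domains are exactly the $S_j\supset I_j$. By Step 1, $v=c_j\,u_j\circ T$ on $S_j$, and $U\circ T=0$ wherever $v=0$. Thus $U$ is the element (8). This proves uniqueness and completes the proof of the theorem. ∎
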